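# The index over a Henselian field divides the Euler characteristic up to a factor linear in the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth proper variety of dimension $d$ over a Henselian discretely valued field with algebraically closed residue field of characteristic $p>0$. Esnault, Levine and Wittenberg showed that the index of $X$ divides $\chi(X,E)$ for every coherent sheaf $E$ when $p>d+1$. For small $p$, the divisibility was known only up to a power of $p$ exponential in $d$. We prove it up to a power of $p$ that is at most $3d$, for every $p$, in both equal and mixed characteristic. We also reduce the conjectured exact divisibility to the case of equal characteristic.

## 1. Introduction

The *index* $\operatorname{ind}(X)$ of a nonempty proper scheme over a field is the gcd of the degrees of its closed points. Let $R$ be an excellent Henselian discrete valuation ring with fraction field $K$ and residue field $k$ of characteristic $p>0$. Let $X$ be a proper $K$-scheme of dimension $d$, and let $E$ be a coherent sheaf on $X$.

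### Previous results

Suppose $k$ is algebraically closed. It is conjectured that $\operatorname{ind}(X)$ always divides $\chi(X,E)$; see [ELW] and [Ko, §5]. Esnault, Levine and Wittenberg [ELW, Theorems 3.1 and 3.2] proved that the prime-to-$p$ part of $\operatorname{ind}(X)$ divides $\chi(X,E)$. They proved the full conjecture for smooth $X$ with $p>d+1$. Their method, combined with the resolution theorem of Cossart–Piltant [CP], also covers $d\le2$.

Apart from low dimensions, the best general bound at $p$ that I know of is
$$v_p(\operatorname{ind}X)\le v_p(\chi(X,E))+\lfloor d/(p-1)\rfloor .\tag{1}$$
It comes from the denominators in the Riemann–Roch formula and holds for smooth $X$ over any field; see [H2] and [Ko, §4], and [H1] for singular varieties. The error factor in (1) is exponential in $d$.

There is no error at $p$ over perfect fields of characteristic $p$ (Rost; see [H1, Remark 9.2] and [H3]). Gambardella and Kartas [GK] recently proved a transfer theorem for tame valued fields. Neither class of fields contains $K$.

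### New results

Put $\delta=d$ if $\operatorname{char}K=p$, and $\delta=2d+1$ if $\operatorname{char}K=0$. Put $c=p-1$, except that for algebraically closed $k$ we put $c=3$ if $p=2$ and $c=4$ if $p=3$.

**Theorem A.** *Suppose $k$ is perfect. Let $q\ge1$ be the least power of $p$ with $cq>\delta$. Then the $p$-part of $\operatorname{ind}(X)$ divides $q\,\chi(X,E)$. If $k$ is algebraically closed, then*
$$\operatorname{ind}(X)\ \text{ divides }\ q\,\chi(X,E).$$
*If $X$ is smooth, $R$ need not be excellent.*

Thus the term $\lfloor d/(p-1)\rfloor$ in (1) can be replaced by $\log_p d+O(1)$. For a $100$-dimensional variety over $\mathbf Q_2^{\rm nr}$, the factor $2^{100}$ in (1) becomes $2^7$.

**Corollary B.** *Suppose $k$ is algebraically closed and $d\ge1$. There is a power $q\le 3d$ of $p$, depending only on $p$ and $d$, such that $\operatorname{ind}(X)$ divides $q\,\chi(X,E)$. In particular, a smooth proper rationally connected variety of dimension $d$ over $\mathbf Q_p^{\rm nr}$ has index at most $3d$.*

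I do not prove the conjecture, which says that $q=1$ suffices for algebraically closed $k$. For perfect $k$, however, linear growth of $q$ is unavoidable. Over a local field, the Severi–Brauer variety of a division algebra of degree $p^a$ has dimension $p^a-1$, index $p^a$ and $\chi(\mathcal O)=1$. It attains the bound of Theorem A whenever $\operatorname{char}K=p$ or $p$ is odd.

Theorem A follows from two results. For a proper scheme $X$ over any field, let $I_n(X)\subset\mathbf Z_{(p)}$ be the ideal generated by the $\chi(X,E)$ with $\dim\operatorname{Supp}E\le n$. These are the ideals of [Ko], localized at $p$. Note that $I_0(X)=\operatorname{ind}(X)\mathbf Z_{(p)}$.

**Theorem C.** *Let $K$ be any field of characteristic $p$ with $[K:K^p]=p^s<\infty$. For every proper $K$-scheme $X$ and every $n\ge0$,*
$$p^sI_n(X)\subset I_{\lfloor n/p\rfloor}(X).$$

**Theorem D.** *Let $K$ be a Henselian discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p$. Let $X$ be a smooth projective geometrically integral $K$-variety of dimension $d$. Suppose that $p^b$ divides $\operatorname{ind}(X)$, with $b\ge1$.*

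*Then there are an algebraic extension $k'/k$, a closed subscheme $Z\subset\mathbf P^{2d+2}_{k'((t))}$ of dimension at most $2d+1$, and a class $\xi\in G_0(Z)$ such that every closed point of $Z$ has degree divisible by $p^b$ and $\chi(Z,\xi)=\chi(X,\mathcal O_X)$.*

Consequently, the conjecture over $k((t))$ in dimension $\le 2d+1$ implies the conjecture in dimension $\le d$ over every $K$ of characteristic $0$ with residue field $k$.

The case $s=0$ of Theorem C is Rost's result, and the idea of combining Frobenius with dévissage appears in [H3]. The new ingredient is to take inseparable quotients of degree $p$ one at a time while tracking a differential rank. Theorem D compares the two characteristics modulo $p$, in the spirit of Krasner and Deligne [De]. We do not lift $X$ to characteristic $p$. We lift only the matrices of a complex on a projective space of controlled dimension.

## 2. Dévissage

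We use the following standard facts about proper schemes over a field [Ko, §1]. Set $I_{-1}=0$.

**(F1)** If there is a morphism $Z\to X$, then $I_n(Z)\subset I_n(X)$.

**(F2)** Let $Z$ be integral of dimension $n$. A class in $G_0(Z)\otimes\mathbf Z_{(p)}$ of generic rank $r$ has Euler characteristic congruent to $r\chi(\mathcal O_Z)$ modulo $I_{n-1}(Z)$. In particular, if $Z'\to Z$ is generically finite of degree $r$, then $\chi(\mathcal O_{Z'})\equiv r\chi(\mathcal O_Z)$ modulo $I_{n-1}(Z)$.

**(F3)** For each integral closed $Z\subset X$ of dimension $\le n$, choose a proper birational morphism $Z'\to Z$ with $Z'$ integral. Then the numbers $\chi(\mathcal O_{Z'})$ generate $I_n(X)$.

The next two lemmas are direct consequences of known results.

**Lemma 2.1.** *If $p-1$ does not divide $n$, then $I_n(X)=I_{n-1}(X)$.*

*Proof.* By Chow's lemma, (F1) and (F3), it suffices to show that $\chi(\mathcal O_Z)\in I_{n-1}(Z)$ for an integral closed $Z\subset\mathbf P^N$ of dimension $n$.

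Let $\ell$ be a primitive root modulo $p$. The Adams operation $\psi^\ell$ on $K_0^Z(\mathbf P^N)=G_0(Z)$ multiplies generic ranks by $\ell^{N-n}$ [GS]. The Bott class $\theta=\theta^\ell(\Omega_{\mathbf P^N})$ has rank $\ell^N$ and is invertible in $K_0(\mathbf P^N)[1/\ell]$. The Adams–Riemann–Roch formula on $\mathbf P^N$ says that $\chi(\theta^{-1}\psi^\ell x)=\chi(x)$.

Taking $x=[\mathcal O_Z]$ and using (F2) gives $(1-\ell^{-n})\chi(\mathcal O_Z)\in I_{n-1}(Z)$. The factor $1-\ell^{-n}$ is a unit in $\mathbf Z_{(p)}$. ∎

**Lemma 2.2.** *In the setting of Theorem A, $I_n(X)=I_0(X)$ for $0\le n<c$.*

*Proof.* By Lemma 2.1, it is enough to show that $I_2(X)=I_0(X)$ when $k$ is algebraically closed. Let $Z\subset X$ be integral of dimension $\le2$. A proper flat $R$-model of $Z$ is excellent of dimension $\le3$, so it has a resolution [CP]. The generic fibre $Z'$ of this resolution has a regular proper model. Hence $\operatorname{ind}(Z')$ divides $\chi(\mathcal O_{Z'})$ by [ELW, Theorem 2.1]. Now apply (F1) and (F3). ∎

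## 3. Proof of Theorem C

Say that a morphism $g:Z\to X$ of proper $K$-schemes has *rank $\le j$* if, at every point $z\in Z$, the map on absolute differentials of residue fields
$$\Omega_{\kappa(g(z))}\otimes\kappa(z)\longrightarrow\Omega_{\kappa(z)}$$
has rank $\le j$. This property is preserved by precomposition with any morphism. Recall that $\dim\Omega_{\kappa(z)}=s+\operatorname{trdeg}_K\kappa(z)$.

Let $J(n,j)$ be the sum of the ideals $I_n(Z)$ over all morphisms $Z\to X$ of rank $\le j$. It increases with $n$ and with $j$. By (F1), $J(n,j)\subset I_n(X)$. By Lemma 2.1,
$$J(n,j)=J(n-1,j)\qquad\text{if }(p-1)\nmid n.\tag{2}$$

The absolute Frobenius $X\to X$ is finite. Give its source the $K$-structure that makes it a $K$-morphism. This morphism has rank $0$, and the change of $K$-structure multiplies Euler characteristics by $p^s$. Therefore
$$p^sI_n(X)\subset J(n,0).\tag{3}$$

**Lemma 3.1.** *If $j<n+s$, then $J(n,j)\subset pJ(n,j+1)+J(n-1,j+1)$.*

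*Proof.* By (F3), it suffices to treat $\chi(\mathcal O_Z)$, where $Z$ is integral of dimension $n$ and $g:Z\to X$ has rank $\le j$. Let $F$ be the function field of $Z$, and let $F_0\subset F$ be that of $g(Z)$. We have
$$[F:F^pF_0]\ge p^{\,n+s-j}>1.$$
Choose an intermediate field $F^pF_0\subset F_1\subset F$ with $[F:F_1]=p$.

Choose a proper integral model $Z_1$ of $F_1$ on which the inclusion $F_0\subset F_1$ defines a morphism $g_1:Z_1\to X$. Let $Z'$ be the closure of the graph of $Z\dashrightarrow Z_1$. By flattening [RG], after blowing up $Z_1$ and replacing $Z'$ by its strict transform, we may assume that $h:Z'\to Z_1$ is flat. It is then finite and flat of degree $p$. The morphism $g_1h$ factors through $g$, so it has rank $\le j$.

Let $z_1\in Z_1$, and choose $z'\in Z'$ above it. The extension $\kappa(z')/\kappa(z_1)$ has degree at most $p$, so it is generated by one element. Hence
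$$\Omega_{\kappa(z_1)}\otimes\kappa(z')\longrightarrow\Omega_{\kappa(z')}$$
has cokernel of dimension $\le1$. Its source and target have the same dimension, so its kernel also has dimension $\le1$. It follows that $g_1$ has rank $\le j+1$.

Finally, (F2) gives
$$\chi(\mathcal O_Z)\equiv\chi(\mathcal O_{Z'})\pmod{I_{n-1}(Z)},\qquad
\chi(\mathcal O_{Z'})\equiv p\chi(\mathcal O_{Z_1})\pmod{I_{n-1}(Z_1)}.$$
This proves the lemma. ∎

To prove Theorem C, we may assume by Lemma 2.1 that $n=\nu(p-1)$. Put
$$n_l=n-l(p-1),\qquad \mathfrak b=p^{s+1}I_n(X)+I_{\lfloor n/p\rfloor}(X).$$
We claim that
$$p^iJ(n_l,i+l)\subset\mathfrak b\qquad(i\ge0,\ 0\le l\le\nu).$$

This is clear if $i>s$ or $n_l\le n/p$. Otherwise $l=(n-n_l)/(p-1)<n_l$, so $i+l<n_l+s$. Lemma 3.1 and (2) then give
$$p^iJ(n_l,i+l)\subset p^{i+1}J(n_l,i+l+1)+p^iJ(n_{l+1},i+l+1).$$
The claim follows by descending induction on $i+l$.

Taking $i=l=0$ and using (3), we obtain $p^sI_n(X)\subset p^{s+1}I_n(X)+I_{\lfloor n/p\rfloor}(X)$. Nakayama's lemma finishes the proof. ∎

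## 4. A model that detects the index modulo $\pi^2$

Sections 4–6 prove Theorem D. Put
$$m=2d+2,\qquad C=6(m+1)^2.$$
The condition $p^b\mid\operatorname{ind}(X)$ is preserved by finite extensions of degree prime to $p$ and by increasing unions of such extensions. It is also preserved by completion [ELW, Lemma 3.3]. We may therefore assume that $K$ is complete, that $k$ is infinite, and that the absolute ramification index $e$ satisfies
$$e\ge 2C+4.$$

Let $R$ be the valuation ring of $K$, let $\pi$ be a uniformizer, and put $W=W(k)$. Then $R=W[T]/(G)$, where $G$ is the Eisenstein polynomial of $\pi$.

Fix a flat projective $R$-scheme $\mathcal X_0$ with generic fibre $X$. A *model* means an integral scheme with a projective birational morphism to $\mathcal X_0$. Points of models are understood over $R$.

By de Jong [dJ, Theorem 6.5], every model $\mathcal X$ has a *regular alteration*: a projective, surjective, generically finite morphism $\mathcal Y\to\mathcal X$ with $\mathcal Y$ regular and integral.

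**Lemma 4.1.** *The special fibre of $\mathcal Y$ is covered by arbitrarily small affine opens $\operatorname{Spec}B\subset\mathcal Y$ with $B=S/(G(\tau))$, where $S$ is smooth over $W$ of relative dimension $d+1$ and $\tau\in S$ lifts $\pi$.*

We call these opens *charts*.

*Proof.* Let $y$ be a closed point of the special fibre. Its local ring is regular of dimension $d+1$. Since $p\in\mathfrak m_y^2$ and $\kappa(y)/k$ is separable, $\Omega_{\mathcal Y/W}\otimes\kappa(y)$ has dimension $d+1$. So a neighbourhood of $y$ is closed in a smooth $W$-scheme $\operatorname{Spec}S$ of relative dimension $d+1$.

Lift $\pi$ to $\tau\in S$. Modulo the square of the maximal ideal of $S_y$, the element $G(\tau)$ is a unit times $p$. Hence $S_y/(G(\tau))$ is a regular local ring of dimension $d+1$. It surjects onto $\mathcal O_{\mathcal Y,y}$, so the two rings are equal. Now shrink $\operatorname{Spec}S$. ∎

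Write $H_i(A/\Lambda;M)=H_i(\mathbf L_{A/\Lambda}\otimes_A^{\mathbf L}M)$ for André–Quillen homology. We use the following theorem of Gabber and Ramero [GR, Theorem 6.5.8]: for an extension $V\subset V'$ of valuation rings whose fraction fields have characteristic $0$, the cotangent complex $\mathbf L_{V'/V}$ is concentrated in degree $0$. Valuation rings have weak dimension $\le1$, so
$$H_2(V'/V;M)=0\qquad\text{for every $V'$-module }M.\tag{4}$$

**Lemma 4.2.** *Let $\mathcal X$ be a model, and let $V$ be a valuation ring of $K(X)$ containing $R$. There are an affine open $\operatorname{Spec}A\subset\mathcal X$ and a finitely generated $A$-algebra $A'\subset V$ such that*
$$H_1(A/W;M)\longrightarrow H_1(A'/R;M)$$
*is zero for every $A'/\pi$-module $M$.*

*Proof.* Choose $\operatorname{Spec}A$ containing the centre of $V$, and write $A=W[x_1,\dots,x_N]/(f_1,\dots,f_r)$. Then $H_1(A/W;M)$ is naturally a quotient of the kernel of the Jacobian map $M^r\to M^N$. On $A/\pi$-modules, this kernel is $\operatorname{Hom}(P,M)$ for some $A/\pi$-module $P$. Thus there is a universal class $\lambda\in H_1(A/W;P)$: every class in $H_1(A/W;M)$ is the image of $\lambda$ under some map $P\to M$.

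André–Quillen homology commutes with filtered colimits. It therefore suffices to show that $\lambda$ maps to zero in $H_1(V/R;P\otimes_AV)$. This is trivial if $\pi$ is a unit in $V$, so assume it is not.

Choose a regular alteration $\mathcal Y\to\mathcal X$ and a valuation ring $V'$ of its function field extending $V$. There is a chart with $A\subset B\subset V'$. Let $M$ be a $B/\pi$-module. Since $G'(\pi)\in\pi R$, the presentations $R=W[T]/(G)$ and $B=S/(G(\tau))$ identify both $H_1(R/W;M)$ and $H_1(B/W;M)$ with $M$, compatibly. In the exact sequence
$$H_1(R/W;M)\to H_1(B/W;M)\to H_1(B/R;M),$$
the second map is therefore zero. So $\lambda$ maps to zero in $H_1(V'/R;P\otimes_AV')$.

Finally, both maps
$$H_1(V/R;P\otimes_AV)\to H_1(V/R;P\otimes_AV')\to H_1(V'/R;P\otimes_AV')$$
are injective. The first is injective because $V'$ is faithfully flat over $V$. The second is injective by (4) and the Jacobi–Zariski sequence. ∎

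**Lemma 4.3.** *Every model $\mathcal X$ is dominated by a model $\mathcal X'$ with the following property. If $L/K$ is finite, $n\ge2$ and $\mathcal X'(\mathcal O_L/\pi^n)\ne\emptyset$, then $\mathcal X(\mathcal O_{L'}/\pi^{n+1})\neq\emptyset$ for some extension $L'/K$ with $[L':K]=[L:K]$.*

*Proof.* The space of valuation rings of $K(X)$ containing $R$ is quasi-compact. So there are finitely many pairs $A_i\subset A_i'$ as in Lemma 4.2 such that every such valuation ring contains some $A_i'$. Choose $\mathcal X'$ dominating $\mathcal X$ and a projective closure of each $\operatorname{Spec}A_i'$. The preimages of the $\operatorname{Spec}A_i'$ then cover $\mathcal X'$.

An $\mathcal O_L/\pi^n$-point of $\mathcal X'$ gives an $R$-algebra map $A'\to\mathcal O_L/\pi^n$ for one of these pairs $A\subset A'$. Put
$$\Lambda=\mathcal O_L/\pi^{n+1},\qquad \Lambda_0=\mathcal O_L/\pi.$$
The ideal $\pi^n\Lambda\simeq\Lambda_0$ is an injective $\Lambda_0$-module. The obstruction to lifting the map to $\Lambda$ [Il, III.2.2] therefore lies in
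$$\operatorname{Ext}^1_{A'}(\mathbf L_{A'/R},\pi^n\Lambda)=\operatorname{Hom}_{\Lambda_0}\bigl(H_1(A'/R;\Lambda_0),\pi^n\Lambda\bigr).$$
Its pullback to $H_1(A/W;\Lambda_0)$ is zero by Lemma 4.2. This pullback is the obstruction to lifting $A\to\mathcal O_L/\pi^n$ as a map of $W$-algebras. We thus obtain a $W$-algebra lift $A\to\Lambda$.

The lift gives $\Lambda$ a new $R$-algebra structure $\iota$, with $\iota(\pi)\equiv\pi\pmod{\pi^n}$. Since $n\ge2$, we have $\iota(\pi)\Lambda=\pi\Lambda$.

Let $k_L$, $e_L$ and $u$ be the residue field, the ramification index over $K$, and a uniformizer of $L$. Through $\iota$, the ring $\Lambda$ is generated by $1,u,\dots,u^{e_L-1}$ as a module over $R_1=R\otimes_WW(k_L)$. Moreover $u^{e_L}$ is a unit times $\iota(\pi)$. So $u$ satisfies an Eisenstein polynomial of degree $e_L$ over $R_1$.

This polynomial defines a field $L'$ with $[L':K]=[L:K]$ and an $R$-algebra surjection $\mathcal O_{L'}/\pi^{n+1}\to(\Lambda,\iota)$. Both rings have length $e_L(n+1)$, so the surjection is an isomorphism. ∎

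Call a finite field extension *small* if its degree is not divisible by $p^b$.

**Proposition 4.4.** *There is a model $\mathcal X_1$ with $\mathcal X_1(\mathcal O_L/\pi^2)=\emptyset$ for every small extension $L/K$.*

*Proof.* We first recall the uniform Hensel lemma for $\mathcal X_0$ (cf. [El]). Normalize $v(\pi)=1$. Let $\operatorname{Spec}R[x]/I$ be an affine open of $\mathcal X_0$. Its generic fibre is smooth, say of codimension $r$. By the Jacobian criterion, some power $\pi^h$ lies in the ideal generated by $I$ and the products $\Delta\theta$, where $\Delta$ is an $r\times r$ Jacobian minor of an $r$-tuple $f$ in $I$ and $\theta I\subset(f)$.

Suppose all elements of $I$ have valuation $>2h$ at an $\mathcal O_L$-point $x$ of the affine space. Then some $\Delta\theta$ has valuation $\le h$ at $x$. Newton's lemma gives an $\mathcal O_L$-point $x'$ with $f(x')=0$ and $v(x'-x)>h$. Then $\theta(x')\ne0$, so $I$ vanishes at $x'$.

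Hence there is $n_0\ge2$, independent of $L$, such that $\mathcal X_0(\mathcal O_L/\pi^{n_0})\ne\emptyset$ implies $X(L)\ne\emptyset$. Apply Lemma 4.3 successively $n_0-2$ times, starting from $\mathcal X_0$, and call the result $\mathcal X_1$. If $\mathcal X_1(\mathcal O_L/\pi^2)\neq\emptyset$, then $X$ has a point over an extension of degree $[L:K]$. This degree is therefore divisible by $p^b$. ∎

## 5. Projection to $\mathbf P^m$

Put $K^\flat=k((t))$ and identify $R/p$ with $k[t]/(t^e)$ by $\pi\mapsto t$. Call finite extensions $L/K$ and $L^\flat/K^\flat$ *partners* if they have the same degree and we have fixed an isomorphism of $R/p$-algebras
$$\mathcal O_L/p\simeq\mathcal O_{L^\flat}/t^e.$$

Every $L^\flat$ has a partner: lift its residue extension and an Eisenstein polynomial. Conversely, $\mathcal O_L/p$ is a truncated polynomial ring in a uniformizer $u$ over $k_L$. So every $L$ has a partner $L^\flat=k_L((u))$ in which $t$ is a polynomial in $u$.

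Let $\overline{\mathcal O}$ be the valuation ring of an algebraic closure of $L^\flat$, with $v(t)=1$.

**Lemma 5.1.** *Let $z\in\overline{\mathcal O}$. Suppose that $\sigma z\equiv z\pmod{t^6}$ for every valuation-preserving $k$-automorphism $\sigma$ of $\overline{\mathcal O}$ that fixes each element of $\mathcal O_{L^\flat}$ modulo $t^6$. Then $z\in\mathcal O_{L^\flat}+t^2\overline{\mathcal O}$.*

*Proof.* We first approximate $z$ in the perfect closure of $L^\flat$, as in Ax's theorem [Ax]. Take a finite Galois extension of that perfect closure containing $z$, and an element $\beta$ of trace $1$. Replacing $\beta$ by a $p$-power root, we may assume $v(\beta)\ge-1$. Then $z_1=\operatorname{Tr}(\beta z)$ satisfies
$$z_1-z=\sum_\sigma\sigma(\beta)(\sigma z-z)\equiv0\pmod{t^5}.$$

Write $L^\flat=k_L((u))$ and $z_1=\sum_{i\ge0}a_iw^i$, where $a_i\in k_L$ and $w=u^{1/Q}$ for a power $Q$ of $p$. Choose $n$ with $v(u^n)=6$.

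For $\lambda\in k$, the substitution $w\mapsto w(1+\lambda w^n)$ extends to a valuation-preserving automorphism of $\overline{\mathcal O}$. It sends $u$ to $u(1+\lambda^Qu^n)$, so the hypothesis applies to it. Therefore
$$\sum_{j\ge1}\lambda^jw^{nj}\sum_i\binom ij a_iw^i\equiv0\pmod{t^5}.$$
Modulo $t^5$ this is a polynomial in $\lambda$. Since $k$ is infinite, each of its coefficients vanishes.

Suppose $a_i\ne0$ and $Q\nmid i$. Let $j$ be the largest power of $p$ dividing $i$. Then $\binom ij\ne0$ in $k$, so $v(w^{nj+i})\ge5$. Also $v(w^{nj})=6j/Q\le3$. Hence $v(w^i)\ge2$. Thus $z\equiv\sum_{Q\mid i}a_iw^i\pmod{t^2}$, and this sum lies in $\mathcal O_{L^\flat}$. ∎

### Choice of the projection

Embed $\mathcal X_1$ in $\mathbf P^N_R$ and fix a regular alteration $\mathcal Y\to\mathcal X_1$. Cover its special fibre by finitely many charts $B=S/(G(\tau))$, each mapping into a standard affine open of $\mathbf P^N_R$.

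For each chart put $Y=\operatorname{Spec}S/p$. This scheme is smooth over $k$ of pure dimension $d+1$, and $\operatorname{Spec}B/p$ is its closed subscheme $\tau^e=0$. Lifting the affine coordinates from $B$ to $S$ gives a morphism
$$f:Y\to\mathbf A^N_k\subset\mathbf P^N_k.$$

Let $\mathbf G$ be the Grassmannian of lines in $\mathbf P^N_k$. Let $\Gamma\subset Y\times Y\times\mathbf G$ be the closure of the set of triples $(y,y',\ell)$ such that $f(y)\ne f(y')$ and $\ell$ joins these two points. Each component of $\Gamma$ has dimension $2d+2$, and $\tau(y)$ vanishes identically on none of them. The locus $\tau(y)=0$ in $\Gamma$ therefore has dimension $\le2d+1$. Its lines sweep out a set of dimension $\le 2d+2=m$.

Let $\Sigma\subset\mathbf P^N_k$ be the union of the closures of these sets, over all the charts, together with the special fibre of $\mathcal X_1$. Since $k$ is infinite and $\dim\Sigma\le m$, there are linear forms $g_0,\dots,g_m$ over $k$ with no common zero on $\Sigma$. Lift them to $W$. They define a morphism
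$$g:\mathcal X_1\to\mathbf P^m_R.$$

**Lemma 5.2.** *Let $L^\flat/K^\flat$ be small and let $x\in\mathbf P^m(\mathcal O_{L^\flat})$. In none of the chosen charts is there a point $y\in Y(\overline{\mathcal O})$ with*
$$\tau(y)\equiv t\quad\text{and}\quad g(f(y))\equiv x\pmod{t^6}.$$

*Proof.* Suppose $y$ exists, and let $\sigma$ be as in Lemma 5.1. Since $Y$, $f$ and $g$ are defined over $k$, we have $\sigma y\in Y(\overline{\mathcal O})$ and
$$g(f(\sigma y))\equiv\sigma x\equiv x\equiv g(f(y))\pmod{t^6}.$$

We claim that $f(\sigma y)\equiv f(y)\pmod{t^6}$. We may assume these two points are distinct. The line joining them extends to a line $\ell$ over $\overline{\mathcal O}$, and $(y,\sigma y,\ell)\in\Gamma(\overline{\mathcal O})$. Since $\tau(y)$ reduces to zero, the reduction of $\ell$ lies in $\Sigma$. So $g$ restricts to a linear closed immersion of $\ell$ into $\mathbf P^m_{\overline{\mathcal O}}$. It is therefore injective on the $\overline{\mathcal O}/t^6$-points of $\ell$, which proves the claim.

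By Lemma 5.1, the affine coordinates of $f(y)$ lie in $\mathcal O_{L^\flat}+t^2\overline{\mathcal O}$. On the other hand, since $\tau(y)\equiv t$, the reduction of $y$ modulo $t^2$ is an $R$-algebra map $B\to\overline{\mathcal O}/t^2$. Hence $f(y)$ modulo $t^2$ is a point of $\mathcal X_1$. Its coordinates lie in the subring $\mathcal O_{L^\flat}/t^2\simeq\mathcal O_L/\pi^2$, where $L$ is a partner of $L^\flat$. This contradicts Proposition 4.4. ∎

**Lemma 5.3.** *Let $L/K$ be small and let $x\in\mathbf P^m(\mathcal O_L)$. Then $\pi^{6(m+1)}=0$ on the scheme $\mathcal Y_x=\mathcal Y\times_{\mathbf P^m_R,\,x}\operatorname{Spec}\mathcal O_L$.*

*Proof.* Choose a partner $L^\flat=k_L((u))$ with $t\in k_L[u]$. We may assume $x=(1:x_1:\dots:x_m)$. Represent each $x_i$ modulo $p$ by a polynomial $x_i(u)$.

Over a chart, the reduction of $\mathcal Y_x$ modulo $p$ is defined in $Y\times_k\operatorname{Spec}k_L[u]$, near $u=0$, by $t^e$ and the ideal
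$$\mathfrak a=\bigl(\tau-t,\ \ g_i(f)-x_i(u)g_0(f)\ \ (1\le i\le m)\bigr).$$
Let $(A,\mathfrak m)$ be the local ring of this smooth $k$-scheme at a closed point of $V(\mathfrak a,u)$.

We claim that $t^6$ is integral over $\mathfrak aA$. Otherwise $\mathfrak m$ and $\mathfrak a/t^6$ generate a proper ideal of $A[\mathfrak a/t^6]$, because an expression for $1$ in that ideal would give an equation of integral dependence. Take an integral curve through the resulting closed point that is not contained in $t=0$. Normalizing and completing gives a local $k$-homomorphism $A\to k''[[w]]$, with $k''/k$ finite, under which $t\neq0$ and $\mathfrak a\subset(t^6)$. Then $k''((w))$ is a finite extension of $L^\flat$, and we obtain a point forbidden by Lemma 5.2. This proves the claim.

The Briançon–Skoda theorem [LS] says that if an ideal $\mathfrak a$ of a regular local ring has $r$ generators, then the integral closure of $\mathfrak a^r$ is contained in $\mathfrak a$. Hence $t^{6(m+1)}\in\mathfrak aA$.

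Since $\mathcal Y_x$ is proper over $\mathcal O_L$, all its closed points lie in the special fibre. We have shown that $\pi^{6(m+1)}\in(\pi^e)$ in the local ring at each of them. As $e>6(m+1)$, it follows that $\pi^{6(m+1)}=0$. ∎

Call a vector bundle on projective space *split* if it is a finite direct sum of bundles $\mathcal O(i)$.

**Proposition 5.4.** *There is a bounded complex $(\mathcal E,\partial)$ of split bundles on $\mathbf P^m_R$ such that:*

1. $\chi(\mathbf P^m_K,\mathcal E_K)=\chi(X,\mathcal O_X)$;
2. *for every small $L/K$ and every $x\in\mathbf P^m(\mathcal O_L)$, multiplication by $\pi^C$ on $x^*\mathcal E$ is null-homotopic.*

*Proof.* By flattening [RG], there are a model $\mathcal X_2\to\mathcal X_1$ and a faithfully flat morphism $\mathcal Y_2\to\mathcal X_2$ such that $\mathcal Y_2\to\mathcal X_1$ factors through $\mathcal Y$. This property persists on higher models, by base change. By Hironaka's theorem we may therefore assume that the generic fibre of $\mathcal X_2$ is smooth.

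Write $g$ also for the map $\mathcal X_2\to\mathbf P^m_R$. By Hilbert's syzygy theorem over $R$, the object $\mathbf Rg_*\mathcal O_{\mathcal X_2}$ is represented by a bounded complex $\mathcal E$ of split bundles. Assertion 1 is the birational invariance of $\chi(\mathcal O)$ for smooth projective varieties in characteristic $0$.

Let $x$ be as in assertion 2. By Lemma 5.3 and faithful flatness, $\pi^{6(m+1)}$ vanishes on the fibre of $\mathcal X_2$ over $x$. Extend scalars to $\mathcal O_L$, so that $x$ becomes a section. Flat base change and the projection formula give
$$H^*(x^*\mathcal E)=H^*\bigl(\mathcal X_2\otimes_R\mathcal O_L,\ \mathbf Lg^*x_*\mathcal O_L\bigr).$$

Locally, $\mathbf Lg^*x_*\mathcal O_L$ is a Koszul complex on $m$ generators of the ideal of the fibre. It has at most $m+1$ nonzero cohomology sheaves, and each is killed by $\pi^{6(m+1)}$. By the hypercohomology spectral sequence, $\pi^C$ kills $H^*(x^*\mathcal E)$.

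Over the discrete valuation ring $\mathcal O_L$, the complex $x^*\mathcal E$ is thus a direct sum of two-term complexes $\mathcal O_L\xrightarrow{a}\mathcal O_L$ with $a\mid\pi^C$. This gives assertion 2. ∎

## 6. Proof of Theorem D

We need to assemble pointwise solutions of linear equations into one rational solution. We use a partition of unity built from an anisotropic form, a device familiar from the theory of holomorphy rings.

**Lemma 6.1.** *Let $\phi:\mathcal F\to\mathcal G$ be a map of split bundles on $\mathbf P^m_{k[[t]]}$ that is surjective on the generic fibre. Let $\gamma$ be a global section of $\mathcal G$. Suppose that $\gamma(x)\in\phi(x^*\mathcal F)$ for every small $L^\flat/K^\flat$ and every $x\in\mathbf P^m(\mathcal O_{L^\flat})$.*

*Then there are a field $K_1=k((t^{1/\ell}))$ with $p\nmid\ell$, an open set $U\subset\mathbf P^m_{K_1}$, and a section $\eta\in\mathcal F(U)$ with $\phi\eta=\gamma$, such that every closed point $x$ of $\mathbf P^m_{K_1}$ with $\kappa(x)/K_1$ small lies in $U$ and has $t\,\eta(x)$ integral.*

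*Proof.* We evaluate forms at primitive integral coordinate vectors. For each nonzero maximal minor $\Delta$ of $\phi$, Cramer's rule gives a section $N_\Delta$ of $\mathcal F(\deg\Delta)$ with $\phi N_\Delta=\Delta\gamma$. Up to sign, its nonzero entries are maximal minors of the augmented matrix $(\phi\mid\gamma)$. At a point $x$ as in the hypothesis, these lie in the ideal generated by the maximal minors of $\phi(x)$. That ideal is nonzero.

Multiply the pairs $(\Delta,N_\Delta)$ by suitable powers of each homogeneous coordinate. We obtain pairs $(P_i,N_i)$, for $0\le i<r$, in which the forms $P_i$ all have the same degree, and
$$\phi N_i=P_i\gamma,\qquad |N_i(x)|\le\max_j|P_j(x)|\ne0$$
at every such $x$.

Choose $\ell\ge r$ prime to $p$, and a power $Q\ge rp^b$ of $p$. Put $\varpi=t^{1/\ell}$ and
$$\Phi=\sum_i\varpi^iP_i^Q,\qquad U=\{\Phi\ne0\},\qquad \eta=\Phi^{-1}\sum_i\varpi^iP_i^{Q-1}N_i.$$
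Then $\phi\eta=\gamma$.

Let $x$ be a closed point with $\kappa(x)/K_1$ small. Then $\kappa(x)/K^\flat$ is small too. The ramification index $e'$ of $\kappa(x)/K_1$ is not divisible by $p^b$, so the integers $ie'$, for $0\le i<r$, are distinct modulo $Q$. The nonzero terms of $\Phi(x)$ therefore have distinct valuations. Hence
$$|\Phi(x)|\ge|t|\max_i|P_i(x)|^Q>0,$$
and so $|\eta(x)|\le|t|^{-1}$. ∎

Take $(\mathcal E,\partial)$ from Proposition 5.4. Let $\mathcal E^\flat$ be the graded bundle on $\mathbf P^m_{k[[t]]}$ with the same summands $\mathcal O(i)$ in each degree. Reduce the coefficients of $\partial$ modulo $p$ and lift them to $k[[t]]$. This gives an endomorphism $\partial^\flat$ of degree $1$ with
$$(\partial^\flat)^2\equiv0\pmod{t^e}.$$

Consider the map of split bundles
$$\phi:\mathcal End^{-1}(\mathcal E^\flat)\oplus\mathcal End^0(\mathcal E^\flat)\to\mathcal End^0(\mathcal E^\flat),\qquad(h,\rho)\mapsto\partial^\flat h+h\partial^\flat+t^e\rho,$$
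and the section $\gamma=t^C\cdot\mathrm{id}$. The map $\phi$ is surjective on the generic fibre.

Let $L^\flat$ be small and let $x\in\mathbf P^m(\mathcal O_{L^\flat})$. Lift the reduction of $x$ modulo $t^e$ to a point over a partner $L$. The homotopy of Proposition 5.4 at that point, reduced modulo $p$, shows that $\gamma(x)$ lies in the image of $\phi(x)$.

Lemma 6.1 therefore applies. It gives sections $h,\rho$ over an open set $U\subset\mathbf P^m_{K_1}$ with
$$\partial^\flat h+h\partial^\flat=t^C-t^e\rho,$$
and both $th$ and $t\rho$ are integral at every closed point with small residue field.

Put $\Psi=\partial^\flat+t^{C+3}h$. It exchanges the even and odd parts of $\mathcal E^\flat|_U$. Since $e\ge2C+4$, at every closed point with small residue field we have
$$\Psi^2=(\partial^\flat)^2+t^{C+3}(t^C-t^e\rho)+t^{2C+6}h^2\equiv t^{2C+3}\pmod{t^{2C+4}}.$$
So $\Psi$ is invertible at all these points.

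Shrink $U$ to the locus where $\Psi$ is invertible, and let $Z$ be its complement in $\mathbf P^m_{K_1}$. Every closed point of $Z$ has degree divisible by $p^b$. In particular $Z\ne\mathbf P^m_{K_1}$, so $\dim Z\le2d+1$.

The class $\sum_i(-1)^i[(\mathcal E^\flat)^i]$ vanishes in $G_0(U)$. By the localization sequence, it comes from a class $\xi\in G_0(Z)$. The numbers $\chi(\mathbf P^m,\mathcal O(i))$ do not depend on the ground field, so
$$\chi(Z,\xi)=\chi(\mathbf P^m_K,\mathcal E_K)=\chi(X,\mathcal O_X).$$
Since $K_1$ is a Laurent series field over $k$, this proves Theorem D. ∎

## 7. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* For smooth $X$ the index is unchanged by completion [ELW, Lemma 3.3], so we may assume that $R$ is excellent. For algebraically closed $k$, the prime-to-$p$ part is [ELW, Theorem 3.1]. It remains to prove
$$qI_d(X)\subset I_0(X).\tag{5}$$

Suppose $\operatorname{char}K=p$. The completion of $K$ is $k((t))$, and it is separable over $K$ by excellence. Hence $[K:K^p]\le p$. Iterating Theorem C gives $qI_d(X)\subset I_{\lfloor d/q\rfloor}(X)$. Since $d/q<c$, Lemma 2.2 gives (5).

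Suppose $\operatorname{char}K=0$. By (F1), (F3), Chow's lemma and Hironaka's theorem, it suffices to show that $q\chi(\mathcal O_X)\in I_0(X)$ when $X$ is smooth, projective and integral of dimension $\le d$. Replacing $K$ by $H^0(X,\mathcal O_X)$ divides the index and the Euler characteristic by the same number. So we may assume that $X$ is geometrically integral.

Let $b=v_p(\operatorname{ind}X)$; we may assume $b\ge1$. Take $Z$ and $\xi$ from Theorem D. Since $\dim Z\le2d+1<cq$, the equal characteristic case gives
$$q\,\chi(X,\mathcal O_X)=q\,\chi(Z,\xi)\in I_0(Z)\subset p^b\mathbf Z_{(p)}=I_0(X).$$
This proves (5). ∎

The same argument, with $q=1$, proves the reduction of the conjecture to equal characteristic stated after Theorem D.

*Proof of Corollary B.* For $d\le2$, Lemma 2.2 and [ELW, Theorem 3.1] allow $q=1$. For $d\ge3$, let $q$ be the least power of $p$ with $cq>2d+1$; by Theorem A it works in both characteristics. If $q>1$, then
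$$q\le\frac pc\,(2d+1)\le\frac54\,(2d+1)\le3d.$$
Finally, a smooth proper rationally connected variety in characteristic $0$ has $\chi(\mathcal O)=1$. ∎

**Remark.** Let $X$ be smooth, proper and irreducible, with $k$ algebraically closed. The proof of [ELW, Theorem 5.1] shows that an integer dividing every $\chi(X,E)$ divides the cobordism class of $X$. Hence $\operatorname{ind}(X)$ divides $q$ times that class, with $q$ as in Theorem A or Corollary B.
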